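# Infrared Phases and Exact Central Charges of D3-Branes Ending on a $(p,q)$-Fivebrane

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the infrared phase of $N$ D3-branes suspended between an NS5-brane and a $(p,q)$5-brane, for all coprime $p,q$ and all $1\le N\le p$. The theory has a mass gap precisely when $q\equiv\pm1 \pmod p$ or $N\in\{1,p-1,p\}$. In every other case it is a gapless superconformal theory. We obtain its stress-tensor central charge, for all $(N,p,q)$, as a finite trigonometric sum. Both results follow from an exact formula for the response of the squashed-sphere partition function to the axial mass. The formula is invariant under the brane exchange $N\to p-N$ and reproduces the known central charge of the minimal $\mathcal N=4$ theory.

## 1 Introduction

Many properties of three-dimensional gauge theories can be read off from D3-branes stretched between 5-branes [1]. Kitao, Ohta and Ohta [2] replaced one of the two NS5-branes by a $(p,q)$5-brane. They identified the result as a massive Chern-Simons (CS) theory with coefficient $-p/q$ and matched its $p$ vacua with the brane picture for a single D3-brane. They expected the CS description to extend to $N>1$ D3-branes.

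For integer level, the vacua of the nonabelian theory and the s-rule $N\le p$ were explained in ref. [3]. For fractional level, Gaiotto and Witten [4] found that the theory is a chain of CS theories joined by duality walls $T[U(N)]$. The round-sphere matrix models of such chains were studied in ref. [5]. The round-sphere free energy does not reveal the phase, because it is independent of $q$.

The same chains have reappeared as bulk theories of minimal models. For $SU(2)$ it has been argued that they are gapped when $q\equiv\pm1\pmod p$, and are otherwise $\mathcal N=4$ superconformal field theories (SCFTs) without moduli space [6,7]. An $SU(N)$ version was proposed in ref. [8], with preliminary checks for $N=3$. Related abelian models appear in ref. [9].

The local degrees of freedom of an SCFT are measured by the central charge $C_T$, the coefficient of the stress-tensor two-point function. It is known exactly for the minimal $\mathcal N=4$ SCFT [10], and there is a method to compute it for a given Lagrangian from the Bethe vacua [11]. To our knowledge, neither $C_T$ nor the condition for a gap has been derived for general $(N,p,q)$.

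In this paper we derive both. The central charge is given in eq. (5.3) and the gap condition in eq. (5.6). In particular, the mass gap found in ref. [2] is lost for generic $N$ and $p/q$.

We start from the known fact that squashed-sphere partition functions simplify at a special axial mass, which relates mass derivatives to squashing derivatives [12]. The new step is to compute the first-order departure from this locus exactly. For one wall it is a two-body operator, whatever the rank. The operators of the successive walls can then be summed by a cotangent identity familiar from Dedekind sums [13].

In sect. 2 we define the theories and state our assumptions. Sect. 3 treats a single wall and sect. 4 the whole chain. The central charge, the brane exchange and the gap are discussed in sect. 5, together with examples. Sect. 6 contains our conclusions.

## 2 Field theories for the $(p,q)$5-brane

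### 2.1 Chain of duality walls

We consider the $\mathcal N=3$ configuration of ref. [2], in which the right 5-brane has D5 charge $p\ge2$ and NS5 charge $q$. The duality transformations fixing the NS5-brane shift $q$ by multiples of $p$. We therefore take $0<q<p$, and let $\bar q\in(0,p)$ be the inverse of $q$ modulo $p$. Write

$$
\frac pq=\kappa_1-\cfrac1{\kappa_2-\cfrac1{\ddots-\cfrac1{\kappa_n}}},\qquad \kappa_i\ge2 . \tag{2.1}
$$

The field theory has $n$ gauge groups $U(N)$ with $\mathcal N=3$ CS terms at levels $\kappa_i$. Neighboring groups gauge the two $U(N)$ symmetries of a copy of $T[U(N)]$ [4].

Let $\mathsf K$ be the tridiagonal matrix with $\kappa_i$ on the diagonal and $-1$ next to it. It is positive definite and has determinant $p$. Define $A_i$ and $B_i$ by the recursion $X_{i-1}+X_{i+1}=\kappa_iX_i$, starting from $(A_0,B_0)=(p,0)$ and $(A_1,B_1)=(q,1)$. The sequence ends with $(A_n,B_n)=(1,\bar q)$ and $(A_{n+1},B_{n+1})=(0,p)$, and it obeys

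$$
A_iB_{i+1}-A_{i+1}B_i=p,\qquad (\mathsf K^{-1})_{il}=B_iA_l/p\quad(i\le l). \tag{2.2}
$$

### 2.2 Partition function and central charge

Let $b>0$ be the squashing parameter. We use

$$
Q=b+b^{-1},\qquad \tau=b^2,\qquad \zeta^x=e^{2\pi ix/p},\qquad [x]=\sin\frac{\pi x}p,
$$

$$
x_{jk}=x_j-x_k,\qquad \Delta_c(x)=\prod_{j>k}2\sinh\pi c\,x_{jk}.
$$

The symbol $\mathrm P\!\int$ denotes the average of the integrals along $\mathbf R\pm i0$. The double sine function satisfies $S(z)S(Q-z)=1$ and $S(z)=2\sin(\pi b^{\pm1}z)\,S(z+b^{\pm1})$. For $0<\mathrm{Re}\,z<Q$,

$$
\frac{S'(z)}{S(z)}=\frac\pi2\,\mathrm P\!\!\int\frac{e^{(2z-Q)\pi\omega}\,d\omega}{\sinh\pi b\omega\,\sinh(\pi\omega/b)} . \tag{2.3}
$$

Give the hypermultiplets R-charge $g/Q$, so that $g-Q/2$ is an imaginary axial mass. Localization [14] gives the partition function of $T[U(N)]$ recursively, starting from $W_1=e^{-2\pi ixy}$:

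$$
W_N(x,y)=\int\frac{d^{N-1}z}{(N-1)!}\,
\frac{\Delta_b(z)\Delta_{1/b}(z)\prod_{j,k}S(g+iz_{jk})}{\prod_{j,k,\pm}S\big(\frac g2\pm i(x_j-z_k)\big)}\,
e^{-2\pi iy_N(\sum x-\sum z)}\,W_{N-1}(z,y_1,\dots,y_{N-1}). \tag{2.4}
$$

For the chain we have

$$
Z(b,g)=\int\prod_{i=1}^n\frac{d^Nx^{(i)}}{N!}\,\Delta_b(x^{(i)})\Delta_{1/b}(x^{(i)})\,e^{i\pi\kappa_i\,x^{(i)}\cdot x^{(i)}}\prod_{i=1}^{n-1}W_N(x^{(i)},x^{(i+1)}). \tag{2.5}
$$

These Fresnel integrals are defined by turning the contours through a small positive angle. As usual, we take $Z$ to be analytic in $b$ and $g$ and differentiate under the integral sign. The overall $U(1)$ factors give a decoupled Gaussian integral, so our results also hold for the $SU(N)$ chains of refs. [7,8].

To interpret $Z$ we make the standard assumptions for these theories:

- The infrared theory is a unitary SCFT, possibly topological, with a unique vacuum on $S^2$.
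- Its R-symmetry is the one fixed by $\mathcal N=3$ supersymmetry, which corresponds to $g=Q/2$.
- It retains the axial symmetry of the walls, as follows from the nilpotency of their moment maps [4,10].

Set $F=-\log|Z|$ and normalize $C_T=1$ for a free chiral multiplet. Then [15]

$$
C_T=\frac8{\pi^2}\,\frac{d^2}{db^2}F(b,Q/2)\Big|_{b=1}. \tag{2.6}
$$

The quantity we shall compute is

$$
L(b)=\partial_g\log|Z(b,g)|\,\Big|_{g=b}. \tag{2.7}
$$

It determines $C_T$ by an argument of the kind used in ref. [12]. Put $\nu=g-Q/2$ and $t=\log b$. Since $F$ is even in $t$, we have $F=F_0+a_1\nu+a_2\nu^2+a_3t^2$ up to cubic terms. We shall see in sect. 4.1 that $F$ is constant on the locus $g=b$, that is, $\nu=\sinh t$. Hence $a_1=0$ and $a_3=-a_2$, which gives

$$
L(1)=0,\qquad C_T=\frac8{\pi^2}L'(1). \tag{2.8}
$$

## 3 Duality wall at first order

### 3.1 Two-body kernel

Write $c_\pm(x)=\coth\pi b^{\pm1}x$. These functions are Fourier transforms of each other:

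$$
\mathrm P\!\!\int c_-(\omega)e^{2\pi i\omega x}d\omega=ib\,c_+(x).
$$

Define

$$
f(x,y)=f_b(x,y)=\frac\pi2\,\mathrm P\!\!\int d\omega\,\big[c_-(\omega)\,c_+(y+\omega)-1\big]e^{-2\pi i\omega x}. \tag{3.1}
$$

We need three properties of this kernel.

First, inserting the Fourier representation of $c_+$ gives

$$
f(x,y)+\frac\pi2\big(\delta(x)+\delta(y)\big)=\frac{i\pi}{2b}\,\mathrm P\!\!\iint d\omega\,d\eta\;c_-(\omega)c_-(\eta)\,e^{2\pi i(\omega x+\eta y-\omega\eta)} . \tag{3.2}
$$

Here $\delta(x)$ comes from the subtraction in (3.1), and $\delta(y)$ from the collision of the two poles. In particular $f(x,y)=f(y,x)=f(-x,-y)$.

Second, the shift $\omega\to\omega-y$ gives

$$
f_b(x,y)=e^{2\pi ixy}f_{1/b}(x,-y). \tag{3.3}
$$

Third, $f$ continues to $\mathrm{Re}\,x>0$ if we bend both ends of the contour downward, after which the subtraction drops out. The identity $(e^{2\pi bY}-1)c_+(Y)=e^{2\pi bY}+1$ at $Y=y+\omega$ then yields

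$$
e^{2\pi by}f(x+ib,y)-f(x,y)=-\frac{i\pi b}2\big[e^{2\pi by}c_+(x+ib)+c_+(x)\big]. \tag{3.4}
$$

This relation holds for the meromorphic continuation of $f$ in $x$.

### 3.2 Induction on the rank

We now show that for $g=b+\epsilon$, up to a constant phase,

$$
W_N(x,y)=\frac1{\Delta_{1/b}(x)\Delta_b(y)}\sum_{w\in S_N}(-1)^we^{-2\pi ix\cdot Y}\Big[1+\epsilon\sum_{j>k}K(x_{jk},Y_{jk})+O(\epsilon^2)\Big], \tag{3.5}
$$

where $Y_j=y_{w(j)}$ and

$$
K(x,y)=f(x,y)-f(x,0)+f(0,y).
$$

The zeroth-order term is known [12,16].

Eq. (3.5) is trivial for $N=1$. Assume it for $N-1$. We may take the $y_j$ distinct and shift them so that $y_N=0$.

At $g=b$ the numerator in (2.4) is $b^{1-N}\Delta_{1/b}(z)^2$, and each hypermultiplet contributes $1/\big(2\cosh\frac\pi b(x_j-z_k)\big)$. One factor $\Delta_{1/b}(z)$ cancels against $W_{N-1}$. For the rest we use Cauchy's formula,

$$
\frac{\Delta_{1/b}(x)\Delta_{1/b}(z)}{\prod_{j,k}2\cosh\frac\pi b(x_j-z_k)}=\pm\det\Big(\tfrac12\tanh\tfrac\pi b(x_j-z_k)\ \Big|\ 1\Big).
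$$

Each term of the determinant pairs every $z$ with one of the $x$'s and leaves one variable $x_*$ unpaired. Label each $z$ by its partner and set $Y_*=0$. The integral over $z_j$ acts as

$$
e^{-2\pi iz_jY_j}\ \longmapsto\ \frac{ib}{2\sinh\pi bY_j}\,e^{-2\pi ix_jY_j}. \tag{3.6}
$$

This proves (3.5) at zeroth order.

At first order, eq. (2.3) shows that the adjoint field inserts

$$
(N-1)f(0,0)+2\sum_{j>k}f(z_{jk},0),
$$

and that the hypermultiplet joining $z_j$ to $x_k$ inserts

$$
-\frac\pi2\,\mathrm P\!\!\int d\omega\,\frac{c_-(\omega)}{\sinh\pi b\omega}\,e^{-2\pi i\omega(z_j-x_k)} .
$$

The latter shifts $Y_j$ by $\omega$ in (3.6). After integration it becomes

$$
\frac\pi2\,\mathrm P\!\!\int d\omega\;c_-(\omega)\big[c_+(Y_j+\omega)-c_+(\omega)\big]e^{-2\pi i\omega x_{jk}}=f(x_{jk},Y_j)-f(x_{jk},0). \tag{3.7}
$$

The terms $k=j$ and $k=*$, together with one $f(0,0)$ from the adjoint, add up to $K(x_{j*},Y_{j*})$.

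It remains to treat a pair $j,k\ne*$. The adjoint and the first-order term of $W_{N-1}$ together insert

$$
f(0,Y_{jk})-\pi\delta(z_{jk})+\frac\pi2\,\mathrm P\!\!\int d\omega\;c_-(\omega)\big[c_+(\omega)+c_+(Y_{jk}+\omega)\big]e^{-2\pi i\omega z_{jk}} .
$$

The delta function drops out by antisymmetry. The $z$ integrals replace $z_{jk}$ by $x_{jk}$ and turn the square bracket into

$$
\begin{aligned}
&\big[c_+(\omega)+c_+(Y_{jk}+\omega)\big]\frac{\sinh\pi bY_j\,\sinh\pi bY_k}{\sinh\pi b(Y_j+\omega)\,\sinh\pi b(Y_k-\omega)}\\
&\qquad=c_+(\omega)+c_+(Y_{jk}+\omega)-c_+(Y_j+\omega)+c_+(Y_k-\omega).
\end{aligned} \tag{3.8}
$$

This equality is equivalent to

$$
\sinh A\sinh B=\sinh(A+C)\sinh(B-C)+\sinh C\sinh(A-B+C).
$$

The two terms (3.7) belonging to this pair add $c_+(Y_j+\omega)-c_+(Y_k-\omega)-2c_+(\omega)$ to the bracket. The total is $c_+(Y_{jk}+\omega)-c_+(\omega)$, which together with $f(0,Y_{jk})$ gives $K(x_{jk},Y_{jk})$. This completes the induction.

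## 4 Sum over the chain

### 4.1 Gaussian integrals

Substitute (3.5) into (2.5). All Vandermonde factors cancel except $\Delta_b(x^{(1)})$ and $\Delta_{1/b}(x^{(n)})$. These are determinants of exponentials,

$$
\Delta_c(x)=\det e^{2\pi c\rho_jx_k},\qquad \rho_j=j-\tfrac{N+1}2 .
$$

We temporarily replace $\rho$ by general labels $u_j$ at the left end and $v_j$ at the right end. Put $x^{(0)}_j=ibu_{w(j)}$ and $x_j^{(n+1)}=iv_j/b$. The permutation sums of the walls cancel the factorials. Up to a constant phase, the zeroth-order integral is

$$
\begin{aligned}
Z_0(u,v)&=\sum_w(-1)^w\int\prod_{i=1}^nd^Nx^{(i)}\exp\Big[i\pi\sum_{i=1}^n\kappa_ix^{(i)}\!\cdot x^{(i)}-2\pi i\sum_{i=0}^nx^{(i)}\!\cdot x^{(i+1)}\Big]\\
&=p^{-N/2}\exp\Big[\frac{i\pi}p\sum_j\big(q\tau u_j^2+\bar q\,v_j^2/\tau\big)\Big]\det\zeta^{u_jv_k}.
\end{aligned} \tag{4.1}
$$

At $u=v=\rho$ we obtain

$$
|Z(b,b)|=p^{-N/2}\prod_{j>k}\big|2[j-k]\big| .
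$$

This is independent of $b$ and $q$. It vanishes exactly for $N>p$, in agreement with the s-rule. From now on $N\le p$.

We shall repeatedly use the following *exclusion rule*. Suppose that one set of labels equals $\rho$, and move two labels at distance $D$ toward each other, each by an integer $l$. For $0<l<D$ two labels coincide, so the determinant vanishes. For $l=D$ the two labels are exchanged, so it changes sign.

Let $\langle\ \rangle$ be the normalized average in (4.1), including the sum over $w$. The last two terms of $K$ cancel between neighboring walls. Thus, at $u=v=\rho$,

$$
\partial_g\log Z\big|_{g=b}=\sum_{j>k}\Big\langle-f(0,x^{(1)}_{jk})+\sum_{i=1}^{n-1}f(x^{(i)}_{jk},x^{(i+1)}_{jk})+f(x^{(n)}_{jk},0)\Big\rangle . \tag{4.2}
$$

The unnormalized averages in (4.2) are entire in the labels. To see this, take $x,y\in e^{i\phi}\mathbf R$ and run the contour in (3.1) along the segment from $0$ to $-y$, with tails parallel to $e^{-i\phi}\mathbf R$. Then $f$ is bounded by $1+|e^{2\pi ixy}|$ times a factor of at most exponential growth. The factor $e^{2\pi ixy}$ only permutes variables in the Gaussian, which remains damped.

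### 4.2 Boundary terms

We wish to replace the two end terms in (4.2) by two additional walls. Define

$$
E_q(u,v)=\sum_{j>k}\sum_{i=0}^n\big\langle f(x^{(i)}_{jk},x^{(i+1)}_{jk})\big\rangle ,
$$

which is meromorphic in the labels. Let $E_1$ be the same quantity for $q=1$, where $n=1$ and $\kappa_1=p$. We take $\tau$ irrational until the end of this section, and show that

$$
L(b)=\mathrm{Re}\lim_{v\to\rho}\ \lim_{u\to\rho}\,(E_q-E_1), \tag{4.3}
$$

with the limits taken through generic real labels.

At the left end, $E_q$ exceeds (4.2) by the averages of $f(x^{(0)}_{jk},y)+f(0,y)$, where $y=x^{(1)}_{jk}$. Consider two left labels whose difference is $D+\delta$, with $D$ a positive integer and $\delta\to0$. Iterating (3.4) gives

$$
f\big(ib(D+\delta),y\big)=e^{-2\pi Dby}f(ib\delta,y)-\pi b\,{\sum_{l=0}^{D}}{}'\,e^{-2\pi lby}\cot\pi\tau(D-l+\delta), \tag{4.4}
$$

where the prime gives weight $\frac12$ to the first and last terms. The factor $e^{-2\pi lby}$ moves the two labels toward each other by $l$. The terms of (4.4) behave as follows.

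- The first term tends to $-f(0,y)$ inside the average, and cancels $f(0,y)$.
- The terms with $0<l<D$ vanish by the exclusion rule.
- The term $l=0$ is a constant independent of $q$.
- The term $l=D$ is a real simple pole in $\delta$, multiplied by a ratio of two values of $Z_0$ which tends to $-1$. By (4.1), this ratio depends on $q$ only through the phase $e^{-2\pi iq\tau D\delta/p}$. Its contribution to $E_q-E_1$ therefore has a finite and purely imaginary limit.

At the right end, the excess is the average of $f_b(x^{(n)}_{jk},x^{(n+1)}_{jk})-f_b(x^{(n)}_{jk},0)$. The exponential in (3.3) exchanges the two right labels, so the first term can be replaced by $-f_{1/b}(x^{(n)}_{jk},x^{(n+1)}_{jk})$. Also $f_b(x,0)=f_{1/b}(x,0)$. The right end is thus minus the left end with $b\to1/b$, $q\to\bar q$ and $u\to v$, and the same argument applies.

Finally, (4.2) vanishes for $q=1$, where there is no wall. This proves (4.3).

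### 4.3 Cotangent identity

Take the labels imaginary for the moment, so that all the $x^{(i)}$ are real and (3.2) applies. Its delta functions drop out by antisymmetry. For the $i$-th wall change variables to

$$
\omega=b\lambda_{i+1},\qquad \eta=-b\lambda_i,\qquad \lambda_i=(A_i\alpha+B_i\beta)/p .
$$

By (2.2), $B_i\omega+B_{i+1}\eta=-b\alpha$ and $A_i\omega+A_{i+1}\eta=b\beta$, and the Jacobian is $\tau/p$.

Fix $w$ and a pair $j,k$. In the formulas for this pair we abbreviate $u=u_{w(j)}-u_{w(k)}$ and $v=v_j-v_k$. Completing the square with the inverse matrix in (2.2), the Gaussian average of the exponential in (3.2) is

$$
\exp\big[2\pi(i\tau\alpha\beta-\tau u\beta+v\alpha)/p\big].
$$

This is the same for every $i=0,\dots,n$. The pair therefore contributes

$$
-\frac{i\pi b}{2p}\,\mathrm P\!\!\iint d\alpha\,d\beta\;e^{2\pi(i\tau\alpha\beta-\tau u\beta+v\alpha)/p}\sum_{i=0}^n\coth\pi\lambda_i\,\coth\pi\lambda_{i+1}. \tag{4.5}
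$$

Let $s_r\in(0,p)$ be the residue of $\bar qr$ modulo $p$. The sum over walls is

$$
\sum_{i=0}^n\coth\pi\lambda_i\coth\pi\lambda_{i+1}=n+\coth\pi\alpha\coth\pi\beta+\sum_{r=1}^{p-1}\frac{e^{(1-2r/p)\pi\alpha+(1-2s_r/p)\pi\beta}}{\sinh\pi\alpha\,\sinh\pi\beta}. \tag{4.6}
$$

This is the usual additivity of generating functions of cones [13], and it can be checked directly. Consecutive vectors $(A_i,B_i)$ are bases of the lattice $\{(r,s):s\equiv\bar qr \bmod p\}$, and they subdivide the positive quadrant. For $\alpha,\beta>0$, both sides of (4.6) expand into a sum of $e^{-2\pi(r\alpha+s\beta)/p}$ over the lattice points of that quadrant. On both sides the weight is $4$ in the interior, $2$ on the axes and $n+1$ at the origin.

For principal values, (4.6) holds up to a real multiple of $\delta(\alpha)\delta(\beta)$. This follows by taking boundary values from $\mathrm{Im}\,\alpha,\ \mathrm{Im}\,\beta>0$ and keeping the even part.

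That delta function contributes an imaginary constant to (4.5). The term $n$ contributes an imaginary multiple of $\zeta^{-uv}$, which exchanges two labels and so averages to $-1$. The term $\coth\pi\alpha\coth\pi\beta$ cancels in $E_q-E_1$. None of these affects (4.3).

In the remaining terms we integrate over $\beta$, using

$$
\mathrm P\!\!\int\frac{e^{2\pi z\beta}}{\sinh\pi\beta}\,d\beta=\tan\pi z,\qquad |\mathrm{Re}\,z|<\tfrac12 .
$$

The result is $\sum_{r=1}^{p-1}T_r(u,v)$, where

$$
T_r(u,v)=-\frac{i\pi b}{2p}\,\mathrm P\!\!\int d\alpha\,\frac{e^{(1-2(r-v)/p)\pi\alpha}}{\sinh\pi\alpha}\cot\frac{\pi(s_r+\tau u-i\tau\alpha)}p . \tag{4.7}
$$

### 4.4 Return to the physical labels

We first continue the left labels to $\rho$, so that $u$ becomes a nonzero integer $D$. By the symmetry $(u,v,r)\to(-u,-v,p-r)$ it suffices to take $D>0$.

As $u$ grows, the poles of the cotangent push the contour to $\mathbf R-iD$. It crosses the zeros of $\sinh\pi\alpha$, and it is not pinched because $\tau$ is irrational. Collecting the residues, we obtain

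$$
T_r(D,v)=\zeta^{D(r-v)}T_r(0,v)-\frac{\pi b}p\,{\sum_{l=0}^D}{}'\,\zeta^{l(r-v)}\cot\frac{\pi\big(s_r+\tau(D-l)\big)}p . \tag{4.8}
$$

None of the residues contributes to (4.3):

- The factor $\zeta^{-lv}$ moves two left labels toward each other by $l$. The terms with $0<l<D$ thus vanish by the exclusion rule.
- For $l=0$, the sum over $r$ is independent of $q$.
- For $l=D$, the factor $\zeta^{-Dv}$ averages to $-1$, and $\sum_r\zeta^{Dr}\cot(\pi s_r/p)$ is imaginary.

The first term of (4.8) has the same form for both signs of $D$. With $m=r-v$, its factor $\zeta^{Dm}$ replaces the right labels $(v_j,v_k)$ by $(v_j+m,v_k-m)$ in the Vandermonde determinant $\det\zeta^{\rho_lv_{l'}}$. When the right labels tend to $\rho$, we have $m=r-j+k$, and the ratio of the two determinants becomes the real number

$$
R_{jk}(m)=\frac{[j-k+2m]}{[j-k]}\prod_{\substack{l=1\\ l\ne j,k}}^N\frac{[j+m-l]\,[k-m-l]}{[j-l]\,[k-l]} . \tag{4.9}
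$$

In $E_q-E_1$, the cotangent in $T_r(0,v)$ is replaced by a difference of two cotangents, which decays exponentially. The integral then converges for $-\tau<\mathrm{Re}\,m<p+\tau$. Expanding the integrand at large $\alpha$ shows that its continuation to the left has poles only at $m=-l\tau-l'p$, with integers $l\ge1$ and $l'\ge0$. None of these poles is at an integer.

The terms with $r<j-k$ therefore have finite coefficients, and they vanish by the exclusion rule. In the others we take the real part, using

$$
P_s(t)\equiv\mathrm{Im}\cot\Big(\frac{\pi s}p-\frac{it}2\Big)=\frac{\sinh t}{\cosh t-\cos(2\pi s/p)} .
$$

We arrive at

$$
\boxed{\ L(b)=\frac{\pi b}{2p}\sum_{N\ge j>k\ge1}\ \sum_{r=j-k}^{p-1}R_{jk}(m)\,G(m,r),\qquad m=r-j+k,\ } \tag{4.10}
$$

where

$$
G(m,r)=\int_{-\infty}^\infty d\alpha\,\frac{\cosh\big((1-2m/p)\pi\alpha\big)}{\sinh\pi\alpha}\Big[P_{\bar qr}\Big(\frac{2\pi\tau\alpha}p\Big)-P_r\Big(\frac{2\pi\tau\alpha}p\Big)\Big]. \tag{4.11}
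$$

These are ordinary convergent integrals. By continuity, (4.10) holds for all $b>0$.

## 5 Central charges and infrared phases

### 5.1 Central charge

Since $L(1)=0$, eq. (2.8) requires only the $\tau$ derivative of $G$ at $\tau=1$. It equals $h(m,s_r)-h(m,r)$, where

$$
h(m,s)=\frac\pi p\,\mathrm{Re}\int d\alpha\,\frac{\alpha\,e^{(1-2m/p)\pi\alpha}}{\sinh\pi\alpha\;\sin^2\frac\pi p(s+i\alpha)} .
$$

Apart from the factor $\alpha$, the integrand has period $ip$. Write $\alpha=B(\alpha+ip)-B(\alpha)$ with $B(\alpha)=\alpha(\alpha-ip)/(2ip)$. The integral then becomes a contour integral around the strip $0<\mathrm{Im}\,\alpha<p$. With $\alpha=iz$,

$$
h(m,s)=-\frac{\pi^2}{p^2}\sum_{l=1}^{p-1}\mathop{\rm Res}_{z=l}\frac{z(p-z)\cos\big((1-2m/p)\pi z\big)}{\sin\pi z\;[s-z]^2}=-\frac\pi{p^2}U(m,s)+\frac1\pi\cos\frac{2\pi ms}p . \tag{5.1}
$$

The pole at $z=s$ is triple and the others are simple. Their residues give

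$$
\begin{aligned}
U(m,s)={}&\sum_{\substack{l=1\\ l\ne s}}^{p-1}\frac{l(p-l)}{[s-l]^2}\cos\frac{2\pi ml}p+s(p-s)\Big(\frac{p^2+2}6-\frac{(p-2m)^2}2\Big)\cos\frac{2\pi ms}p\\
&+\frac p\pi\,(p-2m)(p-2s)\sin\frac{2\pi ms}p .
\end{aligned} \tag{5.2}
$$

The last term of (5.1) drops out of the sum. For $m=0$ it is independent of $s$. On the terms with $m\ge1$, the involution $(m,r)\to(p-r,p-m)$ preserves $mr$ modulo $p$. It also exchanges the two shifted labels modulo $p$, and so reverses the sign of $R_{jk}$. We conclude that

$$
\boxed{\ C_T(N,p,q)=\frac8{p^3}\sum_{N\ge j>k\ge1}\ \sum_{r=j-k}^{p-1}R_{jk}(m)\,\big[U(m,r)-U(m,s_r)\big],\ } \tag{5.3}
$$

with $m=r-j+k$ and $s_r\equiv\bar qr\pmod p$. In particular, the central charge always has the form $a+a'/\pi$, where $a$ and $a'$ are real cyclotomic numbers.

### 5.2 Brane exchange

Moving the two 5-branes through each other should turn $N$ D3-branes into $p-N$ [2]. We now verify that, for every $b$,

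$$
L_N(b)=L_{p-N}(b),\qquad\text{and hence}\qquad C_T(N,p,q)=C_T(p-N,p,q). \tag{5.4}
$$

Regard $I=\{1,\dots,N\}$ as an interval in $\mathbf Z_p$. Its complement $I^c$ is an interval of length $p-N$. Note that $G(m,r)$ is unchanged under $m\to p-m$ and under $r\to p-r$.

The terms of (4.10) with $m=0$ give $\frac12\sum_{j\ne k\in I}G(0,j-k)$. This is unchanged under $I\to I^c$, because $\sum_{r=1}^{p-1}G(0,r)=0$.

A term with $m\ge1$ vanishes unless $j'=j+m$ and $k'=k-m$ are distinct elements of $I^c$. Pair the terms by the involution of sect. 5.1. There is then one contribution

$$
R_{jk}(m)\,\big[G(m,r)-G(r,m)\big]
$$

for each choice of $\{j,k\}\subset I$ and $\{j',k'\}\subset I^c$ with $j+k\equiv j'+k'$. The same choice occurs in the theory for $I^c$, with the same bracket and with a coefficient $R^c$ describing the reverse move.

To compare the coefficients, choose a complete set of residues containing $j,k,j',k'$. For $x$ in this set, let $\Pi(x)=\prod_{l\ne x}[x-l]$. The product over all $l$ is proportional to $\sin\pi x$, so its derivative shows that $\Pi(x)$ is a constant times $(-1)^x$. Eq. (4.9) now gives

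$$
\frac{R_{jk}(m)}{R^c}=\frac{\Pi(j')\Pi(k')}{\Pi(j)\Pi(k)}=1,
$$

which proves (5.4).

### 5.3 Condition for a mass gap

If $q\equiv\pm1\pmod p$, then $G=0$. If $N$ is $0$ or $1$, the sum (4.10) is empty, and by (5.4) it also vanishes for $N=p-1$ and $N=p$. In all these cases $C_T=0$. Unitarity then forces the stress tensor to vanish, so the infrared theory is topological.

For the other cases, consider the limit $b\to0$. The integrals (4.11) with $m\ge1$ are $O(\tau)$. For $m=0$, rescale $\alpha$ by $1/\tau$, so that $\coth\pi\alpha$ tends to $\mathrm{sgn}\,\alpha$. Since $P_s$ is a logarithmic derivative, the remaining integral is elementary, and we find

$$
\lim_{b\to0}b\,L(b)=\sum_{d=1}^{N-1}(N-d)\log\left|\frac{[d]}{[\bar qd]}\right|=\sum_{l=1}^{N-1}\log\prod_{d=1}^l\left|\frac{[d]}{[\bar qd]}\right| . \tag{5.5}
$$

By (5.4) we may assume $2\le N\le p/2$. The classes $\pm\bar qd$, for $d=1,\dots,l$, are then distinct and nonzero modulo $p$. Among all nonzero classes, $\pm1,\dots,\pm l$ have the $l$ smallest values of $|[x]|$. Every product in (5.5) is therefore at most $1$. The product with $l=1$ is strictly less than $1$, since $\bar q\not\equiv\pm1$.

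Thus (5.5) is negative, and $|Z|$ depends on the axial mass. This is impossible in a gapped theory, where that dependence comes only from background CS terms and is a pure phase [15]. For $1\le N\le p$ we have obtained

$$
\boxed{\ \text{mass gap}\iff q\equiv\pm1\!\!\pmod p\quad\text{or}\quad N\in\{1,\,p-1,\,p\}.\ } \tag{5.6}
$$

In all other cases the theory is a nontrivial SCFT, with central charge (5.3).

### 5.4 Examples and mirror symmetry

The first gapless theory has $N=2$ and $p=5$. Take $q=3$, so that $\bar q=2$, and let $\varphi=(1+\sqrt5)/2$. The coefficients $R_{21}(m)$ for $m=0,1,2,3$ are $1,\varphi,0,-\varphi$. The brackets in (5.3) for $m=0,1,3$ are

$$
20-4\sqrt5,\qquad 4\sqrt5-\frac{15}\pi\big(3[2]-[1]\big),\qquad -4\sqrt5+\frac5\pi\big([2]+3[1]\big).
$$

They give

$$
C_T(2,5,3)=\frac8{25}\Big(8-\frac{5\sqrt{5+2\sqrt5}}\pi\Big). \tag{5.7}
$$

This chain is a bulk theory for the Lee-Yang model [7], and so should have the local dynamics of the minimal $\mathcal N=4$ SCFT. Indeed, (5.7) is exactly the value obtained in ref. [10] from a quite different Lagrangian, namely $U(1)_{-3/2}$ with one chiral multiplet.

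Mirror symmetry provides a second test. Since $T[U(N)]$ is its own mirror, reversing the chain must leave $C_T$ unchanged. The reversal exchanges $q$ and $\bar q$, and (5.3) does not have this symmetry term by term. Table 1 shows the sum in (5.3) for the mirror pair $q=2,4$ at $p=7$. The partial sums differ and the totals agree. The case $N=3$ also tests the induction of sect. 3.2.

| $N$ | $q$ | terms with $m=0$ | terms with $m\ge1$ | $C_T$ |
|---|---|---|---|---|
| 2 | 2 | $52.362$ | $93.184-267.705/\pi$ | $1.407$ |
| 2 | 4 | $37.633$ | $107.913-267.705/\pi$ | $1.407$ |
| 3 | 2 | $67.091$ | $183.539-458.791/\pi$ | $2.439$ |
| 3 | 4 | $89.995$ | $160.635-458.791/\pi$ | $2.439$ |

*Table 1: The sum in (5.3) for $p=7$, rounded to three decimals. The factor $8/p^3$ is included only in the last column.*

For $(p,q)=(8,3)$ the sums reduce to

$$
\begin{aligned}
C_T(2,8,3)&=8\Big(1-\frac{1+\sqrt2}\pi\Big),\\
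C_T(3,8,3)&=6-5\sqrt2+\frac{4(2+\sqrt2)}\pi,\\
C_T(4,8,3)&=16\Big(1-\frac{1+\sqrt2}\pi\Big).
\end{aligned} \tag{5.8}
$$

The values for $N=5,6$ follow from (5.4), and $N=1,7,8$ are gapped.

## 6 Conclusions and Discussions

We have computed the first-order dependence on the axial mass of the partition function of $N$ D3-branes between an NS5-brane and a $(p,q)$5-brane, at arbitrary squashing. The result gives the central charge (5.3) and the gap condition (5.6) for every $N$ allowed by the s-rule. The mass gap of ref. [2] survives for integer level, for a single D3-brane, for $N=p$, and for the duals of these cases. All other configurations flow to gapless SCFTs.

Eq. (4.10), its derivative at $b=1$ and its symmetry under $N\to p-N$ are properties of the integral (2.5). Their physical interpretation uses the assumptions of sect. 2.2. In particular, we have inferred the positivity of the finite sum (5.3) from unitarity and have not proved it directly. We have also not shown that the gapless theories have no moduli space, as is expected from refs. [7,8].

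The last value in (5.8) is twice the first. This suggests that the local sector of the $(4,8,3)$ theory may consist of two copies of that of the $(2,8,3)$ theory, which the superconformal index could test. Since eq. (3.5) holds for a wall in any configuration, it can also serve as the starting point for chains with matter D5-branes and for closed chains.
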